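\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Zhat}{\widehat{\mathbf{Z}}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Qpbar}{\overline{\QQ}_p}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\bee}{\mathbf{B}_{\mathrm{e},E}}
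\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\Mat}{\mathrm{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Lie}{Lie}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{The tensor factors of trianguline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\mathbf{Q}_p$. We classify the tensor factors of
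trianguline representations of $G_K$ by alternating forms on an explicit profinite
group. This gives the exact list of fields and dimensions for which the factors must be
potentially trianguline, and the extensions over which they become trianguline. We also
treat potentially trianguline tensor products, and prove a sharp inequality for
constituents of higher rank.
\end{abstract}

\subjclass[2020]{11F80 (11S20; 11S25; 14F30; 18M25)}
\keywords{Trianguline representation; $B$-pair; tensor product; Tannakian category; Sen weight}

\maketitle

\tableofcontents

\section*{Introduction}

Let $K$ be a finite extension of $\Qp$ and let $G_K=\Gal(\Qpbar/K)$. Trianguline
representations of $G_K$ were defined by Colmez \cite{Col08} for $K=\Qp$ and by Nakamura
\cite{Nak09} in general. They are the local representations that one expects to meet on
eigenvarieties, so their behaviour under the operations of linear algebra is a local
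aspect of $p$-adic functoriality. A tensor product of trianguline representations is
trianguline. In the other direction, Berger and Di Matteo \cite{BDM} proved that for
$K=\Qp$, the two factors of a non-zero trianguline tensor product are potentially
trianguline. For general $K$ they reached the same conclusion provided that the
$\be$-components of the graded pieces of the triangulation extend to $G_{\Qp}$. Conti
\cite{Con21} then studied Schur functors and isogenies, under a hypothesis on the Sen
weights (see also \cite{CMQ26} for representations with values in reductive groups). The
analogous questions for de Rham and semi-stable representations are treated in
\cite{DM13}.

Our first theorem says exactly how far the theorem of Berger and Di Matteo extends, and
makes its conclusion effective. Representations have coefficients in a finite extension
$E$ of $\Qp$, which we are free to enlarge. Dimensions and tensor products are taken over
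$E$.

\begin{theoA}
Let $d=[K:\Qp]$ and let $w$ be the number of roots of unity in $K$. Fix $n,n'\geq 1$, let
$r=\gcd(n,n')$, and let $V$ and $V'$ run through the representations of $G_K$ of
dimensions $n$ and $n'$.
\begin{enumerate}
\item The implication
\[ V\otimes V' \text{ trianguline} \implies V \text{ and } V' \text{ potentially trianguline} \]
holds if and only if $d=1$, or $d=2$ and $r$ divides $w$, or $r=1$.
\item Suppose that $V\otimes V'$ is trianguline and that $V$ is potentially trianguline.
Then $V$ and $V'$ become trianguline over an abelian extension $L/K$ whose degree divides
$r$, and also divides the degree of every extension over which $V$ is trianguline. Every
divisor of $r$ occurs as $[L:K]$. If $K=\Qp$, one can take $L$ cyclic, and even unramified
if $p\nmid r$.
\item The implication
\[ V\otimes V' \text{ potentially trianguline} \implies V \text{ and } V' \text{ potentially trianguline} \]
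holds if and only if $r=1$. This includes the case $K=\Qp$.
\end{enumerate}
\end{theoA}

For instance, in dimension $2$ the implication in (1) is true over every quadratic field
and false over every cubic field. There is a similar statement for Schur functors
(corollary \ref{schur}).

Theorem A is deduced from a classification of all tensor factors, which we state for
$B$-pairs $X=(X_e,X_{\dr}^+)$. In \S\ref{secpi} we construct a profinite abelian group
$\Pi_K\simeq\Zhat^{d+1}\times\Zp^d$ and an exact sequence
\[ 0\to I_K\to\Pi_K\to G_K^{\ab}\to 0, \qquad I_K\simeq\Zhat^d. \]
The group $\Pi_K$ is dual to the group of rank $1$ $\be$-representations of finite order,
and $I_K$ records their Sen weights. If $L/K$ is finite, let $\Pi_K(L)\subset\Pi_K$ be the
preimage of the image of $G_L$ in $G_K^{\ab}$. Let $\Alt(\Pi_K)$ be the group of continuous
alternating forms $\Pi_K\times\Pi_K\to\QQ/\ZZ$. The radical of such a form $\beta$ has
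index $\ind(\beta)^2$ for some integer $\ind(\beta)$.

Let $m(X)$ be the least integer $m$ such that, over some finite extension of $K$, the
$B$-pair $X$ is a successive extension of $B$-pairs of rank $\leq m$. Thus $m(X)=1$ means
that $X$ is potentially triangulable.

\begin{theoB}
One can attach a form $\beta_X\in\Alt(\Pi_K)$ to every non-zero $B$-pair $X$ such that
$\End(X)$ is triangulable, with the following properties.
\begin{enumerate}
\item If $X$ and $Y$ are non-zero $B$-pairs, then $X\otimes Y$ is triangulable if and only
if $\beta_X$ and $\beta_Y$ are defined and $\beta_X+\beta_Y=0$.
\item The irreducible constituents of $X_e$ have rank $\ind(\beta_X)$. Up to twisting by an
object of rank $1$, they depend only on $\beta_X$.
\item Every $\beta\in\Alt(\Pi_K)$ is the form of a representation $V_\beta$ of $G_K$ of
dimension $\ind(\beta)$.
\item The restriction of $X$ to $G_L$ is triangulable if and only if $\beta_X$ vanishes on
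$\Pi_K(L)$. Moreover $m(X)=\ind(\beta_X|_{I_K})$.
\end{enumerate}
\end{theoB}

The group $\Alt(\Pi_K)$ thus plays the part of a Brauer group for triangulable objects.
Theorem \ref{potclass} is the corresponding result for potentially triangulable tensor
products.

Our last theorem applies to tensor products that need not be potentially trianguline. We
say that $V$ has a \emph{fractional gap} if two of its Sen weights at the same embedding of
$K$ differ by an element of $\QQ\setminus\ZZ$. Hodge--Tate representations have none.

\begin{theoC}
If $V$ and $V'$ are non-zero representations of $G_K$, and one of them has no fractional
gap, then
\[ m(V\otimes V')\geq m(V)+m(V')-1. \]
For every $K$ and all values of $m(V)$ and $m(V')$, equality is attained.
\end{theoC}

Theorem \ref{cartan} describes the cases of equality. By (3) of theorem A, the hypothesis
on the weights cannot be dropped.

We follow \cite{BDM} in working with $\be$-representations and their self-twists. These
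representations form a Tannakian category, a point of view that goes back to \cite{FF18},
and Tannakian groups are applied to the present kind of question in \cite{Con21}. In this
language, a triangulable tensor product gives rise to a finite Heisenberg group, as in \S 1
of \cite{Mum66}. The main task is to decide which Heisenberg groups occur. For this we
compute $\Pi_K$, and we prove that irreducible projective representations of the Tannakian
group lift to Galois representations (theorem \ref{lift}). This lifting theorem rests on
Kedlaya's slope filtration and on Tate's theorem that $H^2(G_K,\QQ/\ZZ)=0$. It is an
equivariant relative of the vanishing of the Brauer group of the Fargues--Fontaine curve
\cite{Far20}.

\section{Reminders and complements}\label{secrem}

Let $\Ebar$ be an algebraic closure of $\Qp$, on which Galois groups act trivially, and let
$\Sigma_K$ be the set of embeddings $K\to\Ebar$. Coefficient fields $E$ are finite
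extensions of $\Qp$ inside $\Ebar$ that contain $\tau(K)$ for all $\tau\in\Sigma_K$. We fix
an isomorphism between $\QQ/\ZZ$ and the group of roots of unity of $\Ebar$.

Let $\bee=E\otimes_{\Qp}\be$. A $\bee$-representation is a finite free $\bee$-module with a
continuous semi-linear action of $G_K$. A $B$-pair \cite{Ber08,Nak09} consists of such a
representation $W_e$ and a $G_K$-stable $E\otimes_{\Qp}\bdr^+$-lattice $W_{\dr}^+$ in
$W_{\dr}=\bdr\otimes_{\be}W_e$. It is triangulable if, after enlarging $E$, it is a
successive extension of $B$-pairs of rank $1$. A representation $V$ of $G_K$ gives a
$B$-pair $W(V)$ whose first component is $V_e=\be\otimes_{\Qp}V$, and $V$ is trianguline if
$W(V)$ is triangulable. We use the following known facts.

\begin{prop}\label{known}
\leavevmode
\begin{enumerate}
\item The ring $\bee$ is a principal ideal domain, $\bee^{G_K}=E$, and every $G_K$-stable
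submodule of a $\bee$-representation is saturated.
\item Every $\bee$-representation is the first component of a $B$-pair $W$. Its
subrepresentations correspond to the saturated sub-$B$-pairs of $W$.
\item Every $B$-pair has a canonical filtration whose graded pieces are pure, of strictly
increasing slopes. Slopes add under tensor products. If $s<s'$, there is no non-zero map
from a $B$-pair pure of slope $s$ to one that is pure of slope $s'$.
\item The tensor functor $V\mapsto W(V)$ is an equivalence from representations of $G_K$ to
$B$-pairs pure of slope $0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) and (2), see propositions 1.1, 1.2, 2.8, 2.13 and the proof of proposition 3.1 of
\cite{BDM}. Item (3) is Kedlaya's theory \cite{Ked04}, transported to $B$-pairs as in \S 2
of \cite{BC10}. Item (4) is proposition 2.2 of \cite{BC10}.
\end{proof}

Let $\CC_K$ be the direct limit over $E$ of the categories of $\bee$-representations of
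$G_K$. By (1), it is a rigid abelian tensor category whose unit object has endomorphism ring
$\Ebar$. Extension of scalars to the fraction field of $\Ebar\otimes_{\Qp}\be$ is a fibre
functor, so $\CC_K$ is Tannakian over $\Ebar$. By \emph{constituents} we mean
Jordan--H\"older factors in $\CC_K$, and $X^{\sss}$ is the direct sum of the constituents of
$X$. We call $X$ triangulable if they all have rank $1$. By (2), a $B$-pair $W$ is
triangulable if and only if $W_e$ is, and $m(W)$ is the largest rank of a constituent of
$W_e|_{G_L}$ for $L$ large enough. From now on we mostly work in $\CC_K$.

The direct limit of the $\CC_L$ over all finite $L/\Qp$ is Tannakian as well. By a theorem
of Deligne, a Tannakian category over an algebraically closed field has a fibre functor over
that field, unique up to isomorphism (\S 6.4 of \cite{Cou20}). We choose one on this limit.
It identifies each $\CC_L$ with the category of representations of an affine group scheme
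$\GG_L$ over $\Ebar$, and restriction from $G_K$ to $G_L$ is given by a morphism
$\GG_L\to\GG_K$. We use the same letter for an object and for the corresponding
representation. The \emph{monodromy group} of $X$ is the image of $\GG_K$ in $\GL(X)$.
Statements about elements of $\GG_K$ are to be read in such algebraic quotients. The
monodromy group of a semi-simple object is reductive, so tensor products of semi-simple
objects are semi-simple (compare theorem 3.5 and remark 3.6 of \cite{BDM}).

If $W$ is a $B$-pair, the Sen polynomial of $W_{\dr}^+/tW_{\dr}^+$ has coefficients in
$K\otimes_{\Qp}E=\prod_{\tau\in\Sigma_K}E$. The roots of its $\tau$-component are the
$\tau$-weights of $W$. Their classes in $\Ebar/\ZZ$ depend only on $W_e$ (\S 3 of
\cite{Fon04}), and we call these classes the $\tau$-weights of $W_e$. They behave in the
usual way under exact sequences, duals and tensor products. If $\tau\in\Sigma_L$, the
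$\tau$-weights of $X|_{G_L}$ are the $\tau|_K$-weights of $X$.

\section{The group $\Pi_K$}\label{secpi}

Let $\Pic_K$ be the group of isomorphism classes of rank $1$ objects of $\CC_K$, and let
$T_K$ be its torsion subgroup. The $B$-pairs of rank $1$ are the $\BB(\delta)$, where
$\delta:K^\times\to E^\times$ is a continuous character, and $\delta\mapsto\BB(\delta)$ is a
group isomorphism (theorem 1.45 of \cite{Nak09}). If $\delta$ has finite order, then
$\BB(\delta)$ comes from the character of $G_K$ given by class field theory. With a suitable
choice of sign, the weights $s_\tau$ of $\BB(\delta)$ are given by
$\delta(x)=\prod_\tau\tau(x)^{s_\tau}$ for $x$ close to $1$ (\S 6.2 of \cite{KPX14}).

Call $\delta$ algebraic if $\delta=\prod_\tau\tau^{k_\tau}$ with $k_\tau\in\ZZ$. The
$G_K$-stable lattices of $E\otimes_{\Qp}\bdr=\prod_\tau E\otimes_{\tau,K}\bdr$ are generated
by the elements $(t^{k_\tau})_\tau$, and the resulting $B$-pairs are the $\BB(\delta)$ with
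$\delta$ algebraic (lemma 2.12 of \cite{Nak09}). Hence $\Pic_K$ is the group of continuous
characters of $K^\times$ modulo the algebraic ones.

\begin{prop}\label{tors}
The group $T_K$ is divisible, and the weights give an exact sequence
\[ 0\to\Hom_{\mathrm{cont}}(G_K,\QQ/\ZZ)\to T_K\xrightarrow{\ \wt\ }(\QQ/\ZZ)^{\Sigma_K}\to 0. \]
\end{prop}

\begin{proof}
Let $\mu(K)$ be the group of roots of unity of $K$. Since
$K^\times/\mu(K)\simeq\ZZ\times\Zp^d$, the characters that are trivial on $\mu(K)$ form a
divisible group. This group surjects onto $\Pic_K$, because any $\tau\in\Sigma_K$ restricts
to a generator of the dual of $\mu(K)$. Hence $\Pic_K$ and $T_K$ are divisible.

A non-trivial algebraic character has infinite order, so the first map is injective. If
$\delta^N=\prod_\tau\tau^{k_\tau}$ and the weights $k_\tau/N$ of $\delta$ are integers, then
$\delta\cdot\prod_\tau\tau^{-k_\tau/N}$ has finite order. This gives exactness in the
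middle. Finally, $\prod_\tau\tau^{wk_\tau}$ is trivial on $\mu(K)$, so it has an $Nw$-th
root, and the weights of this root are the $k_\tau/N$.
\end{proof}

Let $\Pi_K=\Hom(T_K,\QQ/\ZZ)$. As $T_K$ is the group of characters of finite order of
$\GG_K$, the group $\Pi_K$ is the largest profinite abelian quotient of $\GG_K$. Let
$\gamma_\tau\in\Pi_K$ be the map $a\mapsto\wt_\tau(a)$. By proposition \ref{tors}, the
$\gamma_\tau$ form a $\Zhat$-basis of a closed subgroup $I_K$, and $\Pi_K/I_K=G_K^{\ab}$.

\begin{coro}\label{basis}
There is a decomposition
$\Pi_K=\Zhat e_0\oplus\Zhat e_1\oplus\cdots\oplus\Zhat e_d\oplus\Zp^d$ in which $I_K$ has
the basis $we_1,e_2,\ldots,e_d$.
\end{coro}

\begin{proof}
The group $\Pi_K$ is torsion-free since $T_K$ is divisible. Its pro-$\ell$ part is therefore
a finite free $\ZZ_\ell$-module, for every prime $\ell$. Class field theory gives
$\Pi_K/I_K\simeq\Zhat\times\Zp^d\times\ZZ/w\ZZ$. Now apply the theorem of elementary
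divisors for each $\ell$.
\end{proof}

\begin{prop}\label{respi}
If $L/K$ is finite, the map $\Pi_L\to\Pi_K$ sends $\gamma_\tau$ to $\gamma_{\tau|_K}$, and
its image is $\Pi_K(L)$.
\end{prop}

\begin{proof}
The first assertion is the compatibility of weights with restriction. An element of the
kernel of $T_K\to T_L$ has trivial weights, so it is a character of $G_K$. By proposition
\ref{tors} for $L$, the kernel consists of the characters that are trivial on $G_L$. Its
annihilator is $\Pi_K(L)$.
\end{proof}

If $\beta\in\Alt(\Pi_K)$, let $H_\beta$ be the quotient of $\Pi_K$ by the radical of
$\beta$. This is a finite abelian group with a non-degenerate alternating form. We recall
that such a group is isomorphic to $C\times C^\vee$ with its standard form, for some finite
abelian group $C$. We have $\ind(\beta)=|C|$, so $\ind(\beta)$ kills $\beta$. Every maximal
isotropic subgroup of $H_\beta$ is its own orthogonal, and hence has index $\ind(\beta)$.

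For $0\leq i<j\leq d$ and $N\geq 1$, we define $\beta_{i,j}^N\in\Alt(\Pi_K)$ in the
coordinates of corollary \ref{basis} by
\[ \beta_{i,j}^N(x,y)=(x_iy_j-x_jy_i)/N. \]
Its order and its index are both equal to $N$.

\section{Projective representations}

In this section, we show that irreducible projective representations of $\GG_K$ come from
linear representations of $G_K$. We start with a statement about $\bdr$.

\begin{lemm}\label{order}
Let $F$ be a finite extension of $\Qp$. Let $\cA$ be a $\bdr$-representation of $G_F$ that
is also a central simple $\bdr$-algebra of dimension $n^2$, on which $G_F$ acts by ring
automorphisms. Then $\cA$ contains a $\bdr^+$-lattice that is a subalgebra isomorphic to
$\Mat_n(\bdr^+)$, and is stable under an open subgroup of $G_F$.
\end{lemm}

\begin{proof}
The field $\bdr$ is complete for a discrete valuation $v$, with algebraically closed residue
field. Its Brauer group is trivial, so we can identify $\cA$ with $\Mat_n(\bdr)$. By the
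Skolem--Noether theorem, $g\in G_F$ acts by $x\mapsto c_g\,g(x)\,c_g^{-1}$, where $g(x)$ is
computed entrywise. The matrix $c_g$ is unique up to a scalar, and $c_{gh}$ is proportional
to $c_g\,g(c_h)$. Hence $g\mapsto v(\det c_g)$ is a homomorphism $G_F\to\ZZ/n\ZZ$. Let $G'$
be its kernel. For $g\in G'$, we scale $c_g$ so that $v(\det c_g)=0$. Then
$c_g\,g(c_h)\in(\bdr^+)^\times c_{gh}$ for $g,h\in G'$.

Let $\Lambda\subset\cA$ be a $G_F$-stable lattice, and choose $k$ such that
$t^k\Lambda\subset\Mat_n(\bdr^+)\subset t^{-k}\Lambda$. We have
$c_g\Mat_n(\bdr^+)c_g^{-1}\subset t^{-2k}\Mat_n(\bdr^+)$. If $t^{a_1},\ldots,t^{a_n}$ are
the elementary divisors of $c_g$, this gives $|a_i-a_j|\leq 2k$. For $g\in G'$ we also have
$\sum a_i=0$, so that $|a_i|\leq 2k$. Therefore
\[ N=\sum_{h\in G'}c_h\cdot(\bdr^+)^n \]
is a lattice in $\bdr^n$. It satisfies $c_g\,g(N)=N$ for $g\in G'$, so $\OO=\End(N)$ is
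stable under $G'$. The stabilizer of $\OO$ in $G_F$ thus has finite index. It is closed,
because $\OO$ is a closed submodule of $t^{-j}\Lambda$ for $j$ large and the action is
continuous. Hence it is open.
\end{proof}

\begin{theo}\label{lift}
Let $\rho:\GG_K\to\PGL_n$ be a morphism whose image preserves no subspace of $\Ebar^n$ other
than $0$ and $\Ebar^n$. There is an $n$-dimensional representation $V$ of $G_K$ such that
$\rho$ is conjugate to the projectivization of $V_e$.
\end{theo}

\begin{proof}
The action of $\GG_K$ on $\Mat_n(\Ebar)$ by conjugation defines an algebra $\cA$ in $\CC_K$,
which is defined over some $E$. The natural map $\cA\otimes\cA^{\mathrm{op}}\to\End(\cA)$ is
an isomorphism, as one sees by applying the fibre functor. Hence $\cA$ is an Azumaya algebra
over $\bee$. It has no non-zero subobject $J$ with $J\cdot J=0$. Indeed, the common kernel of
the matrices in $J$ would be a non-zero proper subspace of $\Ebar^n$ preserved by $\rho$.

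We first extend $\cA$ to an algebra in $B$-pairs. We have
$\cA_{\dr}=\prod_\iota\cA_\iota$, where $\iota$ runs through the embeddings
$E\to\Qpbar\subset\bdr$ and each $\cA_\iota$ is a central simple $\bdr$-algebra. An element
$g\in G_K$ maps $\cA_\iota$ to $\cA_{g\iota}$. Lemma \ref{order} gives orders
$\OO_\iota\subset\cA_\iota$, all stable under some open subgroup $G'$ of $G_K$. Let $E'$ be a
finite extension of $E$, Galois over $\Qp$, so large that the subgroup of $G_{\Qp}$ fixing
its image in $\Qpbar$ is contained in $G'$. After extending scalars to $E'$, the factor
indexed by $\iota':E'\to\Qpbar$ is $\cA_{\iota'|_E}$, and the stabilizer of $\iota'$
preserves $\OO_{\iota'|_E}$. We take this order for one $\iota'$ in each $G_K$-orbit, and
transport it by $G_K$ to the rest of the orbit. Replacing $E$ by $E'$, we obtain a
$G_K$-stable lattice $\OO\subset\cA_{\dr}$ that is a product of copies of $\Mat_n(\bdr^+)$.
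Then $W=(\cA,\OO)$ is a $B$-pair, and multiplication is a morphism $W\otimes W\to W$.

We now show that $W$ is pure of slope $0$. The trace form is perfect on $\cA$ and on $\OO$,
so $W$ is self-dual. If it is not pure of slope $0$, then the first step $J$ of its slope
filtration has slope $s<0$. The $B$-pair $J\otimes J$ is pure of slope $2s<s$, whereas all
the slopes of $W$ are $\geq s$. By (3) of proposition \ref{known}, the map $J\otimes J\to W$
is zero. This is impossible by the first paragraph.

By (4) of proposition \ref{known}, $W=W(D)$ for an $E$-algebra $D$ with a continuous action
of $G_K$. Since $\bee\otimes_ED=\cA$, the algebra $D$ is central simple. After enlarging
$E$, we have $D=\Mat_n(E)$, and the action is a continuous homomorphism $G_K\to\PGL_n(E)$.
After enlarging $E$ again, it has values in $\SL_n(E)/\mu_n$. The obstruction to lifting it
lies in $H^2(G_K,\ZZ/n\ZZ)$, and vanishes in $H^2(G_K,\QQ/\ZZ)$ because this group is zero
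(Tate's theorem, see \S 6 of \cite{Ser77}). There is therefore a continuous lift $V$ with
values in $\mu_N\cdot\SL_n(E)$ for some $N$. We have $\End(V_e)\simeq\cA$ as algebras in
$\CC_K$, and the theorem follows from the Skolem--Noether theorem.
\end{proof}

\section{Triangulable tensor products}

In this section, we prove theorem B. We view $\beta\in\Alt(\Pi_K)$ as a function on
$\GG_K\times\GG_K$ whose values are roots of unity. We say that a non-zero object $X$ of
$\CC_K$ \emph{has class $\beta$} if, for all $x,y\in\GG_K$, the commutator $xyx^{-1}y^{-1}$
acts on $X^{\sss}$ as the scalar $\beta(x,y)$.

An object has at most one class, and the class does not depend on the fibre functor. It
passes to non-zero subquotients, changes sign under duality, and is additive under tensor
products. An object has class $0$ if and only if it is triangulable.

\begin{lemm}\label{scalar}
If all commutators of $\GG_K$ act on $X^{\sss}\neq 0$ as scalars, then $X$ has a class.
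\end{lemm}

\begin{proof}
Let $M$ be the monodromy group of $X^{\sss}$. Its commutators are central, so the commutator
map on $M\times M$ is bimultiplicative and alternating. Taking determinants, we see that its
values are roots of unity of order dividing $\rk X$. It therefore factors through a finite
abelian quotient of $M$, and such a group is a quotient of $\Pi_K$.
\end{proof}

\begin{prop}\label{tensor}
If $X$ and $Y$ are non-zero, then $X\otimes Y$ is triangulable if and only if there exists
$\beta$ such that $X$ has class $\beta$ and $Y$ has class $-\beta$.
\end{prop}

\begin{proof}
The condition is sufficient by additivity. Conversely, if $X\otimes Y$ is triangulable, then
the semi-simple object $X^{\sss}\otimes Y^{\sss}$ is a direct sum of characters of $\GG_K$,
so commutators act trivially on it. If a tensor product of two automorphisms of non-zero
vector spaces is the identity, then they are mutually inverse scalars. We conclude by lemma
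\ref{scalar}.
\end{proof}

In particular, $X$ has a class if and only if $\End(X)$ is triangulable. We denote this class
by $\beta_X$, and use the same notation for $B$-pairs and for representations of $G_K$.

\begin{prop}\label{irred}
Let $P$ be irreducible of class $\beta$.
\begin{enumerate}
\item We have $\End(P)=\bigoplus_{a\in H_\beta^\vee}\cA_a$, where $\cA_a$ is isomorphic to
$a\in H_\beta^\vee\subset T_K$ and is spanned by an invertible endomorphism. In particular
$\rk P=\ind(\beta)$.
\item The irreducible objects of class $\beta$ are the $P\otimes\chi$ with $\chi\in\Pic_K$.
\end{enumerate}
\end{prop}

\begin{proof}
If $y\in\GG_K$, its image $y_P$ in $\End(P)$ is an eigenvector for the action of $\GG_K$ by
conjugation, with character $\beta(\cdot,y)$. Every character of $H_\beta$ is of this form.
If $y$ and $z$ give the same character, then $y_P^{-1}z_P$ commutes with $\GG_K$, so it is a
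scalar by Schur's lemma. The $y_P$ span $\End(P)$ by Burnside's theorem, and (1) follows.

If $P'$ is irreducible of class $\beta$, then $P^*\otimes P'$ has class $0$, so it has a
subobject $\chi$ of rank $1$. This gives a non-zero map $P\otimes\chi\to P'$, which is an
isomorphism. The converse is clear.
\end{proof}

\begin{prop}\label{exist}
For every $\beta\in\Alt(\Pi_K)$, there is a representation $V_\beta$ of $G_K$ of dimension
$\ind(\beta)$ and of class $\beta$.
\end{prop}

\begin{proof}
Write $H_\beta=C\times C^\vee$. Let $C$ act on the space of functions $C\to\Ebar$ by
translation, and let $C^\vee$ act by multiplication. For a suitable choice of sign, this is
an irreducible projective representation of $H_\beta$, of dimension $\ind(\beta)$, in which
the commutator of lifts of $x$ and $y$ is $\beta(x,y)$. Compose it with $\GG_K\to H_\beta$
and apply theorem \ref{lift}.
\end{proof}

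\begin{proof}[Proof of theorem B]
Items (1), (2) and (3) are propositions \ref{tensor}, \ref{irred} and \ref{exist}. If $X$
has class $\beta$, then the class of $X|_{G_L}$ is the pull-back of $\beta$ to $\Pi_L$. By
propositions \ref{respi} and \ref{irred}, the constituents of $X|_{G_L}$ have rank
$\ind(\beta|_{\Pi_K(L)})$. The intersection of the groups $\Pi_K(L)$ is $I_K$, so that for
$L$ large, $\Pi_K(L)$ and $I_K$ have the same image in the finite group $H_\beta$. This
proves (4).
\end{proof}

Theorem B of \cite{BDM} is the special case in which all the $\gamma_\tau$ have the same
image in $H_\beta$. Indeed, by proposition \ref{irred}, the elements of $H_\beta^\vee$ are
ratios of constituents of $X\otimes Y$. If these constituents extend to $G_{\Qp}$, their
weights do not depend on $\tau$. The image of $I_K$ in $H_\beta$ is then cyclic, hence
isotropic.

\section{Proof of the main theorem}

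We now prove theorem A. If $\ind(\beta)$ divides $r$, let
\[ V(\beta)=V_\beta^{\oplus n/\ind(\beta)} \quad\text{and}\quad
V'(\beta)=(V_\beta^*)^{\oplus n'/\ind(\beta)}. \]
Their tensor product is trianguline. Conversely, if $V\otimes V'$ is trianguline, then
$\ind(\beta_V)$ divides $n$ and $n'$ by theorem B. The forms $\beta_V$ that arise in (1) and
(2) of theorem A are therefore exactly those whose index divides $r$.

\begin{proof}[Proof of (1) of theorem A]
By (4) of theorem B, the implication holds if and only if every form $\beta$ whose index
divides $r$ vanishes on $I_K$. Such a form is killed by $r$. It vanishes on $I_K$ if $r=1$,
and also if $d=1$ since $I_K$ is then procyclic.

If $d=2$, the restriction of $\beta$ to $I_K$ is determined by
$\beta(we_1,e_2)=w\beta(e_1,e_2)$. This is zero if $r$ divides $w$. If $r$ does not divide
$w$, it is non-zero for $\beta=\beta_{1,2}^r$. If $d\geq 3$ and $r>1$, the form
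$\beta_{2,3}^r$ does not vanish on $I_K$.
\end{proof}

\begin{proof}[Proof of (2) of theorem A]
Let $\beta=\beta_V=-\beta_{V'}$ and $N=\ind(\beta)$, so that $N$ divides $r$. The image of
$I_K$ in $H_\beta$ is isotropic, so it lies in a maximal isotropic subgroup, which has index
$N$. The preimage of this subgroup is $\Pi_K(L)$ for an abelian extension $L/K$ of degree
$N$, and $V$ and $V'$ are trianguline over $L$. If $V$ is trianguline over $L'$, then the
image of $\Pi_K(L')$ in $H_\beta$ is isotropic. Hence $N$ divides the index of $\Pi_K(L')$,
which divides $[L':K]$. For every divisor $N$ of $r$, the form $\beta_{0,1}^N$ vanishes on
$I_K$, so the degree $N$ occurs.

Suppose that $K=\Qp$. The group $H_\beta=C\times C^\vee$ is then generated by three
elements, so $C$ is cyclic and $H_\beta\simeq(\ZZ/N\ZZ)^2$. The image of $I_K$ is cyclic, so
it lies in a cyclic direct summand of order $N$. This summand is maximal isotropic with
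cyclic quotient, and gives a cyclic extension $L$. If $p\nmid N$, then $\beta$ is a multiple
of $\beta_{0,1}^N$. It therefore vanishes on every open subgroup of index $N$, and we can
take for $L$ the unramified extension of degree $N$.
\end{proof}

Item (3) requires a descent argument. Let $L/K$ be Galois, and let $\sigma\in G_K$ and
$X\in\CC_L$. We denote by $X^\sigma$ the $\Ebar$-vector space $X$, on which $b\in\be$ acts as
$\sigma^{-1}(b)$ and $h\in G_L$ acts as $\sigma^{-1}h\sigma$. The functor $X\mapsto X^\sigma$
is an $\Ebar$-linear tensor autoequivalence of $\CC_L$, and the $\tau$-weights of $X^\sigma$
are the $\tau\sigma$-weights of $X$. In this way $\Gal(L/K)$ acts on $T_L$ and on
$\Alt(\Pi_L)$, and the weight map is equivariant. Since classes do not depend on the fibre
functor, $\beta_{X^\sigma}=\sigma(\beta_X)$.

\begin{prop}\label{descent}
For every prime $\ell$, there is an $\ell$-dimensional representation $V$ of $G_{\Qp}$ such
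that $V\otimes V^*$ is potentially trianguline and $m(V)=\ell$. More precisely, over some
finite extension of $\Qp$, the representation $V$ has a class of order $\ell$.
\end{prop}

\begin{proof}
Let $L/\Qp$ be unramified of degree $f=\ell+1$, and let $\sigma\in G_{\Qp}$ lift a generator
of $\Gal(L/\Qp)$. Let $A_0$ be the $\FF_\ell$-vector space $\FF_{\ell^2}$, on which $\sigma$
acts by a generator of the group of elements of norm $1$. This generator has order $f$ and is
not in $\FF_\ell$. Hence $A_0$ is an irreducible representation of $\Gal(L/\Qp)$, of
dimension $2$ and trivial determinant.

By corollary \ref{basis}, the kernel of $I_L/\ell I_L\to\Pi_L/\ell\Pi_L$ has dimension at
most $1$. Dually, the image of $\wt:T_L[\ell]\to\FF_\ell^{\Sigma_L}$ has codimension at most
$1$. The target is the regular representation of $\Gal(L/\Qp)$, a group of order prime to
$\ell$. By Maschke's theorem, there is a subrepresentation $A\subset T_L[\ell]$, isomorphic
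to $A_0$, on which $\wt$ is injective. Let $\beta\in\Alt(\Pi_L)$ be the pull-back of a
non-zero alternating form on $A^\vee$. It is fixed by $\sigma$, because $\sigma$ has
determinant $1$ on $A$. Moreover $\ind(\beta|_{I_L})=\ell$, because $I_L\to A^\vee$ is
surjective.

Let $P\in\CC_L$ be irreducible of class $\beta$, and let
$\cA=\End(P)=\bigoplus_{a\in A}\cA_a$. By proposition \ref{irred}, $P^\sigma$ is a twist of
$P$, so there is an isomorphism of algebras $u:\cA^\sigma\to\cA$. In other words, $u$ is a
$\sigma$-semi-linear ring automorphism of $\cA$ such that $uhu^{-1}=\sigma h\sigma^{-1}$ for
$h\in G_L$. It maps $\cA_a$ onto $\cA_{\sigma(a)}$. Since $\sigma^f\in G_L$, we can form
$v=u^f\circ(\sigma^f)^{-1}$. This is an automorphism of the algebra $\cA$ in $\CC_L$, and it
commutes with $u$. It acts on each $\cA_a$ by a scalar $v(a)$, and $a\mapsto v(a)$ is a
character of $A$ because $\cA_a\cdot\cA_b=\cA_{ab}$. This character is invariant under
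$\sigma$, hence trivial. Therefore $u^f=\sigma^f$ on $\cA$, and we can extend the action of
$G_L$ to $G_{\Qp}$ by letting $\sigma$ act as $u$. The extended action is continuous, since
$G_L$ is open.

The algebra $\cA$ now belongs to $\CC_{\Qp}$, and defines a morphism
$\GG_{\Qp}\to\PGL_\ell$. This morphism is irreducible, since its restriction to $\GG_L$ is.
Theorem \ref{lift} gives a representation $V$ of $G_{\Qp}$ such that $V_e|_{G_L}$ and $P$
have conjugate projectivizations. Thus $V|_{G_L}$ has class $\beta$, and we conclude by
theorem B.
\end{proof}

\begin{proof}[Proof of (3) of theorem A]
If $r=1$, apply (1) over a field where $V\otimes V'$ is trianguline. If a prime $\ell$
divides $r$, restrict the representation of proposition \ref{descent} to $G_K$, and take
direct sums of copies of it and of its dual.
\end{proof}

\begin{coro}\label{schur}
Let $S$ be a Schur functor of degree $k$ such that $\dim S(\Ebar^n)\geq 2$. If $X$ has rank
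$n$, then $S(X)$ is triangulable if and only if $X$ has a class killed by $k$. Items (1) and
(3) of theorem A hold with $S(V)$ in place of $V\otimes V'$, with $r=\gcd(n,k)$, and with the
conclusion that $V$ is potentially trianguline.
\end{coro}

\begin{proof}
The objects $S(X)$ and $S(X^{\sss})$ have the same constituents, and the second one is
semi-simple. The kernel of $\GL_n\to\GL(S(\Ebar^n))$ is the group of scalars $\mu_k$. The
first assertion now follows from lemma \ref{scalar}. A form that is killed by $k$, and whose
index divides $n$, is killed by $r$. This is all that was used above to prove the
implications. The counterexamples have classes whose order and index divide $r$, so they
apply here too.
\end{proof}

We can also classify the obstructions in (3) of theorem A. Let $\Sigma$ be the profinite set
of embeddings $\Qpbar\to\Ebar$. Let $\Alt_K^\infty$ be the group of locally constant
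functions $c:\Sigma\times\Sigma\to\QQ/\ZZ$ such that
\[ c(s,s)=0,\qquad c(s,s')=-c(s',s),\qquad c(sg,s'g)=c(s,s') \text{ for } g\in G_K. \]

\begin{theo}\label{potclass}
One can attach an element $c_X\in\Alt_K^\infty$ to every non-zero $X\in\CC_K$ such that
$\End(X)$ is potentially triangulable. A product $X\otimes Y$ of non-zero objects is
potentially triangulable if and only if $c_X$ and $c_Y$ are defined and $c_X+c_Y=0$. Every
element of $\Alt_K^\infty$ comes from a representation of $G_K$.
\end{theo}

\begin{proof}
Choose a finite Galois extension $L/K$ over which $X$ has a class $\beta$, and let
$c_X(s,s')=\beta(\gamma_{s|_L},\gamma_{s'|_L})$. This does not depend on $L$ by proposition
\ref{respi}. It is invariant under $g\in G_K$ because $(X|_{G_L})^g\simeq X|_{G_L}$. It is
additive in $X$, and it is zero if and only if $\beta$ vanishes on $I_L$. The assertion about
$X\otimes Y$ thus follows from theorem B.

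A given $c\in\Alt_K^\infty$ factors through $\Sigma_L\times\Sigma_L$ for some finite Galois
$L/K$, and defines an alternating form on $I_L$. By corollary \ref{basis} and the
divisibility of $\QQ/\ZZ$, this form extends to some $\beta\in\Alt(\Pi_L)$. Let
$V=\Ind_{G_L}^{G_K}V_\beta$. Its restriction to $G_L$ is a direct sum of conjugates of
$V_\beta$, all of which have invariant $c$. Hence $\End(V)$ is potentially trianguline and
$c_V=c$.
\end{proof}

\section{Constituents of higher rank}

In this section, we prove theorem C. The first lemma adapts Nori's argument for the
semi-stability of finite vector bundles \cite{Nor76}.

\begin{lemm}\label{finite}
Let $Z\in\CC_L$ have finite monodromy group. Its weights lie in $\QQ/\ZZ$. If they are all
zero, then $Z$ becomes trivial over a finite extension of $L$.
\end{lemm}

\begin{proof}
The tensor powers of $Z$ are direct sums of irreducible objects taken from a finite list
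$Z_1,\ldots,Z_j$. Their weights thus lie in a finite subset of $\Ebar/\ZZ$, which proves the
first assertion.

A $\bdr$-representation with integer Sen weights is almost de Rham in the sense of
\cite{Fon04}, and its stable lattices correspond to filtrations on its
$D_{\mathrm{pdR}}$ (\S 3.2 of \cite{BHS19}). In particular, it has exactly one stable lattice
whose Sen weights are all $0$. By uniqueness, this lattice is stable under $E$, and its
formation commutes with isomorphisms, direct sums and tensor products. If the weights of $Z$
are zero in $\Ebar/\ZZ$, we obtain $B$-pairs $Z^+$ and $Z_i^+$ such that every
$(Z^+)^{\otimes k}$ is a direct sum of copies of the $Z_i^+$.

If $s$ is a slope of $Z^+$, then $ks$ is a slope of some $Z_i^+$ for every $k\geq 1$, so that
$s=0$. Hence $Z^+=W(U)$ for a representation $U$ of $G_L$, and the $U^{\otimes k}$ are direct
sums of representations taken from a finite list. The powers of a matrix coefficient of $U$
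are therefore linearly dependent functions on $G_L$. Each coefficient thus takes finitely
many values, and $U$ has finite image.
\end{proof}

As in \cite{BDM}, we call an object of $\CC_L$ completely irreducible if it is irreducible
over every finite extension of $L$. Having no fractional gap is a property of the weights in
$\Ebar/\ZZ$, which passes to subquotients and to restrictions.

\begin{prop}\label{conn}
If $Y\in\CC_L$ is completely irreducible and has no fractional gap, then the identity
component $M^0$ of its monodromy group acts irreducibly on $Y$.
\end{prop}

\begin{proof}
The subobject $Z=\End(Y)^{M^0}$ of $\End(Y)$ has finite monodromy group. Its weights are
rational by lemma \ref{finite}, and they are differences of weights of $Y$, so they are zero
in $\Ebar/\ZZ$. Hence $Z$ is trivial over some finite extension $L'$ of $L$. As $Y$ is
irreducible over $L'$, Schur's lemma gives $\rk Z=1$. Since $M^0$ is reductive, it acts
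irreducibly on $Y$.
\end{proof}

\begin{theo}\label{cartan}
Let $X$ and $Y$ be completely irreducible objects of $\CC_L$, and suppose that $Y$ has no
fractional gap. Then $X\otimes Y$ has a constituent of rank $\geq\rk X+\rk Y-1$.

If $\rk X\geq 2$ and $\rk Y\geq 2$, and no constituent has rank $>\rk X+\rk Y-1$, then there
is a $2$-dimensional representation $U$ of $G_L$ such that $X$ and $Y$ are symmetric powers
of $U_e$, twisted by objects of rank $1$.
\end{theo}

\begin{proof}
The constituent that we use is the Cartan product of $X$ and $Y$. Let $M$ be the monodromy
group of $X\oplus Y$, which is reductive. Let $B$ be a Borel subgroup of $M^0$, with
unipotent radical $R$ and normalizer $N$ in $M$. We have $M=M^0N$. If $Z$ is a representation
of $M$, highest weight theory shows that $Z'\mapsto(Z')^R$ is a bijection from the $M$-stable
subspaces of $Z$ to the $N$-stable subspaces of $Z^R$. Its inverse takes the span under
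$M^0$.

Thus $X^R$ is irreducible under $N$. By proposition \ref{conn}, $Y^R$ is a line. Hence
$X^R\otimes Y^R$ is an irreducible $N$-stable subspace of $(X\otimes Y)^R$, and generates an
irreducible subobject $Q$ of $X\otimes Y$. Let $F_\lambda$ be the irreducible representation
of $M^0$ of highest weight $\lambda$. If $X=\bigoplus_{i=1}^hF_{\lambda_i}$ and $Y=F_\mu$
under $M^0$, then $Q=\bigoplus_{i=1}^hF_{\lambda_i+\mu}$.

Weyl's formula reads $\dim F_\lambda=\prod_{\alpha>0}(1+\lambda_\alpha)$, where
$\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle/\langle\varrho,\alpha^\vee\rangle\geq 0$
and $\varrho$ is half the sum of the positive roots. Expanding the product for $\lambda+\mu$,
we find
\[ \dim F_{\lambda+\mu}\geq\dim F_\lambda+\dim F_\mu-1
+\sum_{\alpha\neq\alpha'}\lambda_\alpha\mu_{\alpha'}. \]
Therefore $\rk Q\geq\rk X+h(\rk Y-1)$, which proves the first assertion.

In the situation of the second assertion, we must have $h=1$, and
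$\lambda_\alpha\mu_{\alpha'}=0$ for all $\alpha\neq\alpha'$, where $\lambda=\lambda_1$.
Neither of the families $(\lambda_\alpha)$ and $(\mu_\alpha)$ is zero, so both are supported
at one and the same root. A dominant weight that is non-zero on a simple factor of rank
$\geq 2$ pairs non-trivially with at least two positive coroots. As $M$ acts faithfully on
$X\oplus Y$, it follows that the derived algebra $\mathfrak{s}$ of $\Lie M$ is isomorphic to
$\mathfrak{sl}_2$. It acts irreducibly on $X$ and on $Y$.

The adjoint action is a surjection $\GG_L\to\Aut(\mathfrak{s})=\PGL_2$. Theorem \ref{lift}
gives a representation $U$ and a $\GG_L$-equivariant isomorphism of Lie algebras
$\mathfrak{s}\simeq\mathfrak{sl}(U_e)$. If $a=\rk X-1$, then
$\chi=\Hom_{\mathfrak{s}}(\Sym^aU_e,X)$ is a line stable under $\GG_L$, and
$X\simeq\Sym^aU_e\otimes\chi$. The same argument applies to $Y$.
\end{proof}

\begin{proof}[Proof of theorem C]
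The length of an object can only increase under restriction, and it is bounded by the rank.
We can therefore choose $L$ such that the constituents of $V_e$, $V'_e$ and
$(V\otimes V')_e$ over $L$ are completely irreducible. Theorem \ref{cartan}, applied to
constituents of $V_e$ and $V'_e$ of maximal rank, gives the inequality.

Berger and Chenevier have shown that there is a $2$-dimensional representation $U$ of
$G_{\Qp}$, with integer Sen weights, that is not potentially trianguline. Indeed, theorem C
of \cite{BC10} and the comments following it give such a $U$ in a family with constant Sen
polynomial through the Tate module of a supersingular elliptic curve. By proposition
\ref{conn}, the monodromy group of $U_e$ over any finite extension of $\Qp$ contains $\SL_2$.
Hence $m(\Sym^aU)=a+1$, and the Clebsch--Gordan formula gives
$m(\Sym^aU\otimes\Sym^bU)=a+b+1$ for all $a,b\geq 0$. It remains to restrict to $G_K$.
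\end{proof}

We close with the smallest example of the failure of the implication in (1) of theorem A. Let
$K$ be a cubic extension of $\Qp$, with embeddings $\tau_1,\tau_2,\tau_3$. The characters
$\tau_2\tau_3$ and $\tau_1\tau_3$ of $K^\times$ are trivial on $-1$, so they have square
roots. These give elements $a_1$ and $a_2$ of $T_K$ of order $2$, with weights $(0,1/2,1/2)$
and $(1/2,0,1/2)$. Propositions \ref{irred} and \ref{exist} provide a $2$-dimensional
representation $V$ of $G_K$ with
\[ \End(V_e)=1\oplus a_1\oplus a_2\oplus a_1a_2. \]
Then $V\otimes V$ and $\Sym^2V$ are trianguline. If $V$ were trianguline over $L$, the
trivial object would occur twice in $\End(V_e)|_{G_L}$. This is impossible, since each of
$a_1$, $a_2$ and $a_1a_2$ has a non-integral weight. The object $V_e$ is an analogue of the
hypergeometric equation whose three exponent differences are $1/2$.

At every embedding, the two Sen weights of $V$ differ by an element of $1/2+\ZZ$, so the
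three Sen weights of $\Sym^2V$ are distinct. Theorem D in the introduction of \cite{Con21}
therefore needs a stronger hypothesis than the distinctness of the weights, which is
presented there as sufficient. No result of \cite{Con21} is used in this article.

\begin{thebibliography}{KPX14}

\bibitem[Ber08]{Ber08}
L.~Berger, \emph{Construction de $(\varphi,\Gamma)$-modules: repr\'esentations $p$-adiques
et $B$-paires}, Algebra Number Theory \textbf{2} (2008), 91--120.

\bibitem[BC10]{BC10}
L.~Berger and G.~Chenevier, \emph{Repr\'esentations potentiellement triangulines de
dimension $2$}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 557--574.

\bibitem[BDM19]{BDM}
L.~Berger and G.~Di~Matteo, \emph{On triangulable tensor products of $B$-pairs and
trianguline representations}, arXiv:1906.04646.

\bibitem[BHS19]{BHS19}
C.~Breuil, E.~Hellmann and B.~Schraen, \emph{A local model for the trianguline variety and
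applications}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{130} (2019), 299--412.

\bibitem[Col08]{Col08}
P.~Colmez, \emph{Repr\'esentations triangulines de dimension $2$}, Ast\'erisque
\textbf{319} (2008), 213--258.

\bibitem[Con21]{Con21}
A.~Conti, \emph{Lifting trianguline Galois representations along isogenies},
arXiv:2101.02189.

\bibitem[CMQ26]{CMQ26}
A.~Conti, M.~Moakher and J.~Quast, \emph{The trianguline variety for reductive groups},
arXiv:2607.02215.

\bibitem[Cou20]{Cou20}
K.~Coulembier, \emph{Tannakian categories in positive characteristic}, Duke Math. J.
\textbf{169} (2020), 3167--3219.

\bibitem[DM13]{DM13}
G.~Di~Matteo, \emph{On admissible tensor products in $p$-adic Hodge theory}, Compos. Math.
\textbf{149} (2013), 417--429.

\bibitem[Far20]{Far20}
L.~Fargues, \emph{$G$-torseurs en th\'eorie de Hodge $p$-adique}, Compos. Math.
\textbf{156} (2020), 2076--2110.

\bibitem[FF18]{FF18}
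L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge
$p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[Fon04]{Fon04}
J.-M.~Fontaine, \emph{Arithm\'etique des repr\'esentations galoisiennes $p$-adiques},
Ast\'erisque \textbf{295} (2004), 1--115.

\bibitem[Ked04]{Ked04}
K.~Kedlaya, \emph{A $p$-adic local monodromy theorem}, Ann. of Math. (2) \textbf{160}
(2004), 93--184.

\bibitem[KPX14]{KPX14}
K.~Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of arithmetic families of
$(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. \textbf{27} (2014), 1043--1115.

\bibitem[Mum66]{Mum66}
D.~Mumford, \emph{On the equations defining abelian varieties. I}, Invent. Math.
\textbf{1} (1966), 287--354.

\bibitem[Nak09]{Nak09}
K.~Nakamura, \emph{Classification of two-dimensional split trianguline representations of
$p$-adic fields}, Compos. Math. \textbf{145} (2009), 865--914.

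\bibitem[Nor76]{Nor76}
M.~Nori, \emph{On the representations of the fundamental group}, Compositio Math.
\textbf{33} (1976), 29--41.

\bibitem[Ser77]{Ser77}
J.-P.~Serre, \emph{Modular forms of weight one and Galois representations}, Algebraic number
fields (Durham, 1975), Academic Press, 1977, 193--268.

\end{thebibliography}

\end{document}
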